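\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Sym}{\mathfrak{S}}
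\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Prof}{\mathrm{Prof}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{A sharp Dipper--Mathas theorem for cyclotomic Hecke algebras of type~B, with an application to type~D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a factorisation of the cyclotomic polynomial splits the cyclotomic quotients of affine Hecke algebras of type~B into matrix algebras over tensor products. Poulain d'Andecy and Rostam obtained such a splitting when the roots of different factors lie in different orbits under multiplication by $q^2$ and inversion. We show that it suffices for these roots to be neither equal, nor inverse, nor in ratio $q^{\pm2}$. A condition depending on the rank is needed only at four special values. The result holds for three parameters and over any commutative ring, and over an algebraically closed field the condition is also necessary. The key step is a bound on the eigenvalues of the Jucys--Murphy elements which has no counterpart for Ariki--Koike algebras. We deduce a Morita equivalence for type~D as well.
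\end{abstract}

\section*{Introduction}

The Ariki--Koike algebra $H^f(\Sym_n)$ of~\cite{AK} is obtained from the affine Hecke algebra of type~A by imposing a polynomial relation $f(X_1)=0$. Suppose that $f=f_1\cdots f_d$. Dipper and Mathas~\cite{DM} proved that $H^f(\Sym_n)$ is Morita equivalent to
\[
\bigoplus_{n_1+\dots+n_d=n}H^{f_1}(\Sym_{n_1})\otimes\dots\otimes H^{f_d}(\Sym_{n_d})
\]
provided that $v-q^{2k}u$ is invertible whenever $u,v$ are roots of different factors and $|k|<n$. The range of $k$ reflects the fact that the eigenvalues of $X_n$ spread to distance $n-1$ from the roots of $f$. The theorem was revisited by Hu and Zhou~\cite{HZ} through affine Hecke algebras, and by Rostam~\cite{Ro} through quiver Hecke algebras.

For the affine Hecke algebra of type~B, Enomoto and Kashiwara~\cite{EK} pointed out that the study of simple modules reduces to a single orbit of eigenvalues under multiplication by $q^2$ and inversion. The corresponding theorem for cyclotomic quotients is due to Poulain d'Andecy and Rostam~\cite{PR}, building on~\cite{VV,PW1,PW2}. They proved the isomorphism~\eqref{eq:intro} below for the algebra with two parameters, over a field of characteristic different from~$2$, with $q^2\neq1$, and under the assumption
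\begin{equation}\label{eq:orbit}
v\notin u^{\pm1}q^{2\Z}\quad\text{for all roots $u,v$ of different factors.}\tag{$*$}
\end{equation}
To our knowledge this is the strongest result of its kind so far, and it gives no decomposition inside one orbit. Little is known about these quotients in general: it is stressed in~\cite{BDDMP} that, for their quiver Hecke versions, even the question of non-vanishing is open.

\medskip
In this paper we replace~\eqref{eq:orbit} by an optimal condition. We work over a commutative ring $R$, with the affine Hecke algebra $H_n$ depending on three parameters $q,p_1,p_2\in R^\times$, also known as the affine Hecke algebra of type~C. The algebra of~\cite{PR} is the case $p_2=1$. Let $H_n^f$ be the quotient of $H_n$ by $f(X_1)=0$, and call the four values
\[
(p_1p_2)^{\pm1},\qquad -(p_1/p_2)^{\pm1}
\]
\emph{special}. Over an algebraically closed field, we say that $(f_1,\dots,f_d)$ is \emph{$n$-separated} if any two roots $u,v$ of different factors satisfy:
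\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $v\neq u^{\pm1}$;
\item $v\neq q^{\pm2}u$, if $n\geq2$;
\item $v\neq q^{2k}u$ for all $|k|<n$, if $u$ is special.
\end{enumerate}
Over $R$ we require this after every specialisation to an algebraically closed field.

\begin{theorem*}
Let $f_1,\dots,f_d\in R[T]$ be monic with invertible constant terms, and let $f=f_1\cdots f_d$.
\begin{enumerate}
\item If $(f_1,\dots,f_d)$ is $n$-separated, there is an explicit isomorphism of $R$-algebras
\begin{equation}\label{eq:intro}
H_n^f\simeq\bigoplus_{n_1+\dots+n_d=n}\Mat_{\binom{n}{n_1,\dots,n_d}}\Bigl(\bigotimes_{j=1}^dH_{n_j}^{f_j}\Bigr).\tag{$**$}
\end{equation}
\item Suppose that $R$ is an algebraically closed field and that the $f_j$ are reduced. If the two sides of~\eqref{eq:intro} are isomorphic as abstract algebras in every rank $m\leq n$, then $(f_1,\dots,f_d)$ is $n$-separated.
\end{enumerate}
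\end{theorem*}

Being reduced is a normalisation: one discards the roots of $f_j$ that have no effect on the algebras $H_m^{f_j}$ (see \S\ref{ss:rankone}).

The expected improvement of~\eqref{eq:orbit} would be to restrict the exponents to $|k|<n$, as in type~A. The theorem goes well beyond this. If no root of $f$ is special, the condition is the same for all $n\geq2$, and a single missing vertex in an orbit splits the algebras of all ranks. The reason is Theorem~\ref{thm:confine}: apart from $\pm1$, an eigenvalue of any $X_k$ is already an eigenvalue of $X_1$, unless it is connected to a special eigenvalue of $X_1$. We also obtain a vanishing criterion (Corollary~\ref{cor:vanish}), a complete description of a family of quotients (Corollary~\ref{cor:explicit}), and a strengthening of the type~D theorem of~\cite{PR} (Theorem~\ref{thm:D}). The converse~(ii) concerns isomorphisms rather than bare Morita equivalences, and we do not claim a converse in type~D.

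We make no use of quiver Hecke algebras. The construction of matrix units from normalised intertwiners goes back to Lusztig's first reduction theorem~\cite[\S8]{Lu}, and we index them by profiles as in~\cite{Ro,PR}. A difference with~\cite{PR} is that one eigenvalue may now occur for several factors $f_j$, so the profile of a weight cannot be read off entry by entry.

\paragraph{Organisation of the paper.}
Section~\ref{s:def} collects definitions and standard facts. In Section~\ref{s:weights} we bound the weights of $H_n^f$ and attach profiles to them. In Section~\ref{s:matrix} we construct homomorphisms in both directions between the two sides of~\eqref{eq:intro}. The Morita equivalences for types~B and~D follow in Section~\ref{s:morita}, and the converse is proved in Section~\ref{s:converse}. A calculation in rank two is deferred to Appendix~\ref{s:app}.

\section{Affine Hecke algebras and their cyclotomic quotients}\label{s:def}

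\subsection{Definition}

Put $\xi=q-q^{-1}$, $\mu=p_1-p_1^{-1}$ and $\nu=p_2-p_2^{-1}$. The Weyl group $B_n$ has Coxeter generators $r_0,\dots,r_{n-1}$. It acts on $P_n=R[X_1^{\pm1},\dots,X_n^{\pm1}]$ and on $n$-tuples: $r_0$ inverts the first coordinate and $r_k$ exchanges coordinates $k$ and $k+1$.

\begin{definition}
The $R$-algebra $H_n$ is generated by $P_n$ and $g_0,\dots,g_{n-1}$, subject to the relations of type~A, in which $k,l\geq1$,
\begin{equation}\label{rel:A}
\begin{gathered}
g_k^2=\xi g_k+1,\qquad g_kg_{k+1}g_k=g_{k+1}g_kg_{k+1},\qquad g_kg_l=g_lg_k\quad(|k-l|>1),\\
g_kX_kg_k=X_{k+1},\qquad g_kX_l=X_lg_k\quad(l\neq k,k+1),
\end{gathered}
\end{equation}
and to the relations
\begin{gather}
g_0^2=\mu g_0+1,\qquad g_0X_1-X_1^{-1}g_0=\mu X_1+\nu,\label{rel:one}\\
g_0X_l=X_lg_0,\qquad g_0g_l=g_lg_0\qquad(l\geq2),\label{rel:far}\\
g_0g_1g_0g_1=g_1g_0g_1g_0.\label{rel:four}
\end{gather}
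For a monic polynomial $f\in R[T]$ with invertible constant term, $H_n^f$ is the quotient of $H_n$ by the two-sided ideal generated by $f(X_1)$. We set $H_0=H_0^f=R$.
\end{definition}

Let $A_n$ be the subalgebra generated by $P_n$ and $g_1,\dots,g_{n-1}$. We use the following classical facts, see~\cite[\S3, \S5]{Lu} and~\cite[Chapter~4]{Mac}. The algebra $H_n$ is free as a left and as a right $P_n$-module on $(g_w)_{w\in B_n}$, and $A_n$ is free on $(g_w)_{w\in\Sym_n}$. Each $g_k$ commutes with the $r_k$-invariant elements of $P_n$. Next, set
\[
b(x,y)=\frac{\xi y}{y-x},\qquad c(x,y)=\frac{q^{-1}y-qx}{y-x},\qquad z(x)=p_1^{-1}x-\nu-p_1x^{-1}.
\]
Over the generic ring $R_0=\Z[q^{\pm1},p_1^{\pm1},p_2^{\pm1}]$, with $\F$ the fraction field of $P_n$, the algebra $H_n$ embeds in the skew group algebra $\F\rtimes B_n$ by
\begin{equation}\label{eq:generic}
g_k\mapsto b(X_k,X_{k+1})+c(X_k,X_{k+1})r_k\quad(k\geq1),\qquad
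g_0\mapsto\frac{\mu X_1+\nu}{X_1-X_1^{-1}}+\frac{z(X_1)}{X_1-X_1^{-1}}\,r_0.
\end{equation}
An identity in $H_n$ that is checked in $\F\rtimes B_n$ holds over every $R$, by specialisation. For example, the intertwiners
\[
\Phi_0=(X_1-X_1^{-1})g_0-\mu X_1-\nu,\qquad\Phi_k=(X_{k+1}-X_k)g_k-\xi X_{k+1}\quad(k\geq1)
\]
satisfy $\Phi_k\varphi=r_k(\varphi)\Phi_k$ for $k\geq 0$ and $\varphi\in P_n$, and
\begin{equation}\label{eq:square}
\Phi_0^2=z(X_1)z(X_1^{-1}),\qquad\Phi_k^2=-(X_k-q^2X_{k+1})(X_k-q^{-2}X_{k+1})\quad(k\geq1).
\end{equation}

\subsection{Weights}

From now on $K$ is an algebraically closed field with a ring homomorphism $R\to K$. Modules are finite-dimensional over $K$, and roots of polynomials are taken in $K$.

A tuple $\x\in(K^\times)^n$ is a \emph{weight} of a module $M$ if the generalised eigenspace $M_{\x}$ of $(X_1,\dots,X_n)$ is non-zero. We have $g_kM_{\x}\subseteq M_{\x}+M_{r_k\x}$, so the weights of a simple module lie in one $B_n$-orbit. A simple module with weight $\x$ is a quotient of the principal series module $M(\x)=H_n\otimes_{P_n}K_{\x}$. The weights of $M(\x)$, counted with multiplicity, are the $w\x$ for $w\in B_n$. The same holds for $A_n$ and $\Sym_n$. For $\x$ in a dense open set, $M(\x)$ is simple, because its weights are distinct and all the $\Phi_k$ are invertible on it.

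Two elements $x,y\in K^\times$ are \emph{adjacent} if $y=q^{\pm2}x$. We write $[x]=\{x,x^{-1}\}$, and say that the classes $[x]$ and $[y]$ are adjacent if $x$ is adjacent to $y$ or to $y^{-1}$. Any subset $I\subseteq K^\times$ is then a graph, and so is the set $[I]$ of its classes. Formula~\eqref{eq:square} gives the following familiar tool (compare~\cite{Ram}).

\begin{lemma}\label{lem:exchange}
If $x_k$ and $x_{k+1}$ are not adjacent, then $\Phi_k$ maps $M_{\x}$ injectively into $M_{r_k\x}$. In particular, exchanging two consecutive non-adjacent entries of a weight of $M$ gives a weight of $M$.
\end{lemma}

\subsection{The algebra of rank one}\label{ss:rankone}

\begin{lemma}\label{lem:rankone}
Let $u\in K^\times$.
\begin{enumerate}
\item There is a non-zero $H_1$-module on which $X_1$ is the scalar $u$ if and only if $u$ is special. In that case the $K$-algebra $H_1^{T-u}$ has dimension $1$ if $u^2\neq1$, and dimension $2$ if $u^2=1$.
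\item If $u$ is not special and is an eigenvalue of $X_1$ on an $H_1$-module $M$, then $(T-u)(T-u^{-1})$ divides the minimal polynomial of $X_1$ on $M$. If $M$ is simple, the two polynomials are equal and $\dim M=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=X_1g_0^{-1}$. Relations~\eqref{rel:one} are equivalent to $g_0^2=\mu g_0+1$ and $h^2=\nu h+1$. Hence the special values are the values of $X_1=hg_0$ on one-dimensional modules. If $X_1$ is a scalar on a module, an eigenvector of $g_0$ spans a submodule, so this scalar is special. For special $u$, the relation $(u-u^{-1})g_0=\mu u+\nu$ determines $g_0$ if $u^2\neq1$, and reads $0=0$ if $u^2=1$. This proves~(i).

For~(ii) we may assume that $M$ is simple, hence a quotient of $M(u)$. The central element $X_1+X_1^{-1}$ acts as $u+u^{-1}$, and $X_1$ is not a scalar by~(i).
\end{proof}

A root $u$ of $f$ is \emph{active} if it is special or if $(T-u)(T-u^{-1})$ divides $f$. By the lemma, the active roots are exactly the eigenvalues of $X_1$ on $H_1^f$-modules. Over $K$, the element $X_1-u$ is therefore invertible in $H_1^f$ for every other root $u$, and removing these roots from $f$ changes none of the algebras $H_n^f$. We call $f$ \emph{reduced} if all its roots are active.

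Let $u$ be special, $\varepsilon=\pm1$ and $a\geq1$. The regular module of $H_1^{T-u}$ becomes an $H_a$-module $N_a(u,\varepsilon)$ on letting $g_k$ act as $\varepsilon q^\varepsilon$ and $X_k$ as $uq^{2\varepsilon(k-1)}$, for $k\geq1$. It has a single weight, it is a quotient of the corresponding principal series module, and its composition factors have dimension one.

\section{Weights of cyclotomic quotients}\label{s:weights}

\subsection{Eigenvalues of the Jucys--Murphy elements}

\begin{theorem}\label{thm:confine}
Let $L$ be a simple $H_n$-module, let $I$ be the set of entries of a weight of $L$, and let $v\in I$ with $v^2\neq1$. Then either $v$ is a non-special eigenvalue of $X_1$ on $L$, or $X_1$ has a special eigenvalue $s$ on $L$ such that $[s]$ and $[v]$ lie in the same connected component of $[I]$.
\end{theorem}

\begin{proof}
The set $[I]$ does not depend on the chosen weight. By Lemma~\ref{lem:rankone}(ii), the conclusion is the same for $v$ and for $v^{-1}$. Let $m\geq0$ be minimal such that one of them, say $v$, is an eigenvalue of $X_{m+1}$. If $m=0$ there is nothing to prove, so let $m\geq1$.

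The space $N=\ker(X_{m+1}-v)$ is a non-zero $H_m$-module, and no weight of $N$ has an entry $v^{\pm1}$. We have $\Phi_mN\subseteq\ker(X_m-v)=0$, so~\eqref{eq:square} gives
\begin{equation}\label{eq:quadratic}
(X_m-q^2v)(X_m-q^{-2}v)N=0.
\end{equation}
In a weight of $N$, an entry which is adjacent to no later entry can be moved to the last position by Lemma~\ref{lem:exchange}, so it equals $q^{\pm2}v$. Therefore every entry is joined to $q^2v$ or to $q^{-2}v$ by a path made of entries of that weight. It thus suffices to find a special eigenvalue of $X_1$ on $N$.

Suppose that $v^{-1}\notin vq^{2\Z}$. The eigenvalues of $X_1$ on $N$ lie in $vq^{2\Z}$ and their inverses do not. They are then special by Lemma~\ref{lem:rankone}(ii).

Suppose that $v^{-1}\in vq^{2\Z}$. For $\varepsilon=\pm1$, let $U_\varepsilon$ be the connected component of $q^{2\varepsilon}v$ in $vq^{2\Z}\setminus\{v,v^{-1}\}$, with $U_\varepsilon=\emptyset$ if $q^{2\varepsilon}v=v^{-1}$. All entries of weights of $N$ lie in $U_1\cup U_{-1}$. The graph $vq^{2\Z}$ is a line or a cycle, and inversion is a reflection of it which exchanges the two distinct vertices $v$ and $v^{-1}$. Hence $U_1$ and $U_{-1}$ are disjoint, and no edge joins them. At least one of them is an arc between $v$ and $v^{-1}$, and such an arc is stable under inversion. It follows that
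\begin{equation}\label{eq:arcs}
U_\varepsilon^{-1}\cap U_{-\varepsilon}=\emptyset\qquad(\varepsilon=\pm1).
\end{equation}
Choose a weight of $N$ and a sign $\varepsilon$ such that the number $a$ of entries in $U_\varepsilon$ is positive. Let $N'$ be the sum of the spaces $N_{\y}$ for $\y\in U_\varepsilon^{\,a}\times U_{-\varepsilon}^{\,m-a}$. It is non-zero by Lemma~\ref{lem:exchange}. It is stable under $g_1,\dots,g_{a-1}$, and under $g_0$ by~\eqref{eq:arcs}, so it is an $H_a$-module.

The element $\Phi_{m-1}\cdots\Phi_a$ is injective on $N'$ and intertwines $X_a$ with $X_m$. Thus $X_a$ satisfies on $N'$ the quadratic equation~\eqref{eq:quadratic}. As $q^{-2\varepsilon}v\notin U_\varepsilon$, we get $X_a=q^{2\varepsilon}v$ on $N'$. If $a\geq2$, the operator $X_{a-1}=q^{2\varepsilon}v\,g_{a-1}^{-2}$ on $N'$ does not have the eigenvalue $v$. So $\varepsilon q^\varepsilon$ is not an eigenvalue of $g_{a-1}$, and the quadratic relation forces $g_{a-1}$ to be a scalar on $N'$. Its conjugates $g_1,\dots,g_{a-2}$ are then scalars too. For every $a\geq 1$ we conclude that $X_1$ is a scalar on $N'$. This scalar is special by Lemma~\ref{lem:rankone}(i).
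\end{proof}

\begin{remark}
The assumption $v^2\neq1$ is needed. For $p_1=p_2=1$, the matrices $X_1=\mathrm{diag}(q^2,q^{-2})$, $X_2=1$, $g_1=\mathrm{diag}(-q^{-1},q)$ and $g_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ define an $H_2$-module.
\end{remark}

\begin{definition}
A finite set $I\subseteq K^\times$ is \emph{$f$-admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item every connected component of $I$ contains an active root of $f$;
\item for each $v\in I$ with $v^2\neq1$, either $v$ is a non-special active root of $f$, or the component of $[v]$ in $[I]$ contains the class of a special root of $f$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:admissible}
Let $\x$ be a weight of an $H_n^f$-module. Each entry of $\x$ is an active root of $f$ or is adjacent to an earlier entry. The set of entries of $\x$ is $f$-admissible.
\end{corollary}

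\begin{proof}
An entry adjacent to no earlier entry can be moved to the first position, so it is an active root. This also gives~(A1). For~(A2), apply Theorem~\ref{thm:confine} to a composition factor with weight $\x$.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $R=K$ and assume that $q$ is not a root of unity. If $f$ has a special root, then $H_n^f\neq0$ for all $n$. Otherwise $H_n^f=0$ for $n>\ell(\ell+2)^2$, where $\ell=\deg f$.
\end{corollary}

\begin{proof}
The modules $N_n(u,1)$ give the first claim. If no root is special, all entries of weights lie among the roots of $f$ and $\pm1$. An $H_n^f$-module is a module for the Ariki--Koike algebra, so its weights are residue sequences of standard tableaux on $\ell$-multipartitions of $n$ (see~\cite{DJM,JM}). The residues along a row or a column are distinct. Hence each of the $\ell$ partitions fits in a square of side $\ell+2$.
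\end{proof}

\subsection{Separated polynomials and profiles}\label{ss:profiles}

Let $f=f_1\cdots f_d$ as in the introduction, and assume~(S1) throughout this subsection. A root of $f$ is a root of exactly one $f_j$, and we call $j$ its \emph{colour}. If $u$ and $u^{-1}$ are both roots, they have the same colour. So a root of colour $j$ is active for $f$ if and only if it is active for $f_j$. An $f$-admissible set is \emph{mixed} if one of its connected components contains active roots of two different colours.

\begin{lemma}\label{lem:mixed}
Let $I$ be $f$-admissible and mixed. There are active roots $u,v$ of different colours such that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u$ and $v$ are adjacent elements of $I$;
\item $u$ is special, $v$ is not, and $[u],[v]$ lie in the same component of $[I]$;
\item $u$ and $v$ are special and lie in the same component of $I$.
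\end{enumerate}
In particular, $(f_1,\dots,f_d)$ is not $|I|$-separated.
\end{lemma}

\begin{proof}
Take a shortest path $y_0,\dots,y_k$ in $I$ between active roots of different colours. No interior vertex is an active root. If one end or both ends are special, we have (b) or~(c). Assume that neither is special. If the component of $[y_0]$ in $[I]$ contains the class of a special root, this root differs in colour from $y_0$ or from $y_k$, and (b) holds. Otherwise, by~(A2), the interior vertices have square~$1$. If $k\geq2$, the two neighbours of $y_1=\pm1$ are inverse to each other. Then $y_2=y_0^{-1}$ is an active root with the colour of $y_0$, which is impossible. So $k=1$ and (a) holds.

Case~(a) violates~(S2), and case~(c) violates~(S3) in rank $|I|$. In case~(b), lifting a path gives $v^{\pm1}=q^{2l}u$ with $|l|<|I|$. Since $v$ and $v^{-1}$ are roots of the same colour, (S3) fails again.
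\end{proof}

A tuple $\x$ is \emph{unmixed} if its set of entries $I$ is $f$-admissible and not mixed. Its \emph{profile} is then the word $\ft\in\{1,\dots,d\}^n$ in which $\ft_k$ is the colour of the active roots in the component of $x_k$ in $I$. Taking profiles commutes with the action of $\Sym_n$, and
\begin{equation}\label{eq:apart}
\ft_k\neq\ft_l\implies x_k\notin\{x_l,\,q^2x_l,\,q^{-2}x_l\}.
\end{equation}

\begin{lemma}\label{lem:r0}
If $\x$ and $r_0\x$ are both unmixed weights of $H_n^f$-modules, they have the same profile.
\end{lemma}

\begin{proof}
We compare the $k$-th letters by induction on $k$, using Corollary~\ref{cor:admissible}. The first entries $x_1$ and $x_1^{-1}$ are active roots of the same colour. Let $k\geq2$. The letters agree if $x_k$ is an active root, or if it is adjacent to some $x_l$ with $2\leq l<k$. In the remaining case $x_k$ is adjacent to the first entry in each of the two tuples, and the letters agree as well.
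\end{proof}

For $\n=(n_1,\dots,n_d)\in\Z_{\geq0}^d$ with sum $n$, let $\Prof^{\n}$ be the set of words having $n_j$ letters equal to $j$. For such a word $\ft$, put $k_\ft=\#\{l\leq k:\ft_l=\ft_k\}$. The \emph{$\ft$-shuffle} of tuples $\x^1,\dots,\x^d$ of lengths $n_1,\dots,n_d$ is the tuple whose $k$-th entry is the entry of $\x^{\ft_k}$ in position $k_\ft$.

\begin{lemma}\label{lem:shuffle}
For each $j$, let $\x^j$ be a weight of an $H_{n_j}^{f_j}$-module.
\begin{enumerate}
\item If $(f_1,\dots,f_d)$ is $n$-separated, the $\ft$-shuffle of the $\x^j$ is unmixed and has profile $\ft$.
\item If $n\geq 2$ and $(f_1,\dots,f_d)$ is $(n-1)$-separated, no two of the $\x^j$ have a common entry.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I_j$ of entries of $\x^j$ is $f_j$-admissible, so $I=\bigcup_jI_j$ is $f$-admissible. Each element of $I_j$ is connected in $I$ to an active root of colour $j$. Now~(i) follows from Lemma~\ref{lem:mixed}. So does~(ii), since a common entry would make $I$ mixed with $|I|\leq n-1$.
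\end{proof}

\section{Decomposition into matrix algebras}\label{s:matrix}

We return to an arbitrary commutative ring $R$. Let $\bar H$ be a quotient of $H_n^f$, and let $\bar P$ be the image of $P_n$ in it. A \emph{weight of $\bar H$} is a ring homomorphism from $\bar P$ to an algebraically closed field $K$, which we record by the images $\x$ of the $X_k$. As $\bar H$ is a faithful finitely generated right $\bar P$-module, $\bar H\otimes_{\bar P}K$ is non-zero and finite-dimensional. Its generator $1\otimes1$ has weight $\x$. So Section~\ref{s:weights} applies to the weights of $\bar H$.

We shall use that an element of a commutative ring is invertible if no homomorphism to a field kills it, and that idempotents correspond bijectively to open and closed subsets of the spectrum. We set
\[
\M_n=\bigoplus_{\n}\Mat_{\Prof^{\n}}\bigl(H_{n_1}^{f_1}\otimes\dots\otimes H_{n_d}^{f_d}\bigr),
\]
and we write $\E_{\fs\ft}$ for the elementary matrices.

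\subsection{Images of the generators}

Fix $\n$, and denote by $X_k^{(j)},g_k^{(j)}$ the generators of the $j$-th tensor factor. For $\ft\in\Prof^{\n}$ put
\[
X_k^\ft=X^{(\ft_k)}_{k_\ft},\qquad g_0^\ft=g_0^{(\ft_1)},\qquad g_k^\ft=g^{(\ft_k)}_{k_\ft}\quad\text{if $k\geq 1$ and }\ft_k=\ft_{k+1}.
\]
For $\fs,\ft\in\Prof^{\n}$, let $w_{\fs\ft}\in\Sym_n$ be the permutation which sends $\ft$ to $\fs$ and keeps equal letters in their order. Let $\fo\in\Prof^{\n}$ be the weakly increasing word.

\begin{proposition}\label{prop:Theta}
Let $C$ be an $R$-algebra with a homomorphism $H_{n_1}\otimes\dots\otimes H_{n_d}\to C$. Assume that all the elements $X_k^{(i)}-X_l^{(j)}$ and $X_1^{(i)}X_1^{(j)}-1$ with $i\neq j$ are invertible in $C$. There is a homomorphism $\Theta:H_n\to\Mat_{\Prof^{\n}}(C)$ given, for $k\geq1$, by
\begin{equation}\label{eq:Theta}
\begin{gathered}
\Theta(X_k)=\sum_\ft X_k^\ft\E_{\ft\ft},\qquad\Theta(g_0)=\sum_\ft g_0^\ft\E_{\ft\ft},\\
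\Theta(g_k)=\sum_{\ft:\,\ft_k=\ft_{k+1}}g_k^\ft\E_{\ft\ft}
+\sum_{\ft:\,\ft_k\neq\ft_{k+1}}\Bigl(b(X_k^\ft,X_{k+1}^\ft)\E_{\ft\ft}+c(X_k^\ft,X_{k+1}^\ft)\E_{\ft,r_k\ft}\Bigr).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We first work over $R_0$. Let $B_{\n}=B_{n_1}\times\dots\times B_{n_d}\subseteq B_n$. The algebra $\F\rtimes B_n$ is a free right module over $\F\rtimes B_{\n}$ with basis $(w_{\ft\fo})_\ft$. We have $X_kw_{\ft\fo}=w_{\ft\fo}X_k^\ft$ and $g_0w_{\ft\fo}=w_{\ft\fo}g_0^\ft$. For $k\geq1$ we have $g_kw_{\ft\fo}=w_{\ft\fo}g_k^\ft$ if $\ft_k=\ft_{k+1}$, and $r_kw_{\ft\fo}=w_{r_k\ft,\fo}$ otherwise. By~\eqref{eq:generic}, the matrices~\eqref{eq:Theta} are those of left multiplication by the generators. They therefore satisfy all the defining relations when $C=\F\rtimes B_{\n}$.

The relations~\eqref{rel:A} only involve entries in the subalgebra $(A_{n_1}\otimes\dots\otimes A_{n_d})[\delta^{-1}]$, where $\delta$ is the central element $\prod_{i<j}\prod_{k,l}(X_k^{(i)}-X_l^{(j)})$. This subalgebra maps to any $C$ as in the statement, so~\eqref{rel:A} holds in general. Relations~\eqref{rel:one} hold entry by entry. For $l\geq2$, the matrices $\Theta(X_l)$ and $\Theta(g_l)$ only connect words with the same first letter $j$, and the corresponding entries commute with $g_0^{(j)}$. This gives~\eqref{rel:far}. Finally, $\Theta(g_0)$ and $\Theta(g_1)$ are block diagonal, with blocks indexed by the sets $\{\ft,r_1\ft\}$. On a block of size one, \eqref{rel:four} is a relation of some $H_{n_j}$. On a block of size two it follows from Lemma~\ref{lem:braid}.
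\end{proof}

Suppose that $(f_1,\dots,f_d)$ is $\max(1,n-1)$-separated. By Lemma~\ref{lem:shuffle}(ii) and~(S1), the proposition applies to $C=\bigotimes_jH_{n_j}^{f_j}$ for every $\n$. Since $\Theta(f(X_1))=0$, we obtain a homomorphism
\[
\Theta:H_n^f\longrightarrow\M_n.
\]

\subsection{Construction of a left inverse}

The next statement is slightly more general than Section~\ref{s:morita} requires. The additional case is used in Section~\ref{s:converse}.

\begin{proposition}\label{prop:Psi}
Assume that $(f_1,\dots,f_d)$ is $n$-separated, or that $n\geq3$ and it is $(n-1)$-separated. Let $\bar H$ be a quotient of $H_n^f$ all of whose weights are unmixed. There is a homomorphism $\Psi:\M_n\to\bar H$ such that $\Psi\circ\Theta$ is the quotient map.
\end{proposition}

The proof occupies the rest of this section.

\subsubsection{Idempotents}

The condition that $x$ is an active root of $f_j$ is closed. Indeed, it says that $x$ is special and $f_j(x)=0$, or that the remainder of $f_j$ modulo $(T-x)(T-x^{-1})$ vanishes. The profile of a weight has $k$-th letter $j$ if and only if some path of entries joins $x_k$ to an active root of $f_j$. This is a finite union of closed conditions. So the profiles partition $\mathrm{Spec}\,\bar P$ into finitely many closed subsets. We obtain orthogonal idempotents $e(\ft)\in\bar P$ with sum~$1$, such that $e(\ft)$ takes the value $1$ exactly at the weights of profile $\ft$.

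At such a weight, $x_1$ is a root of colour $\ft_1$. So $f_i(X_1)$ is invertible in $\bar Pe(\ft)$ for $i\neq\ft_1$, and
\begin{equation}\label{eq:cyclo}
f_{\ft_1}(X_1)e(\ft)=0.
\end{equation}
By~\eqref{eq:apart}, the elements $X_k-X_l$ and $q^{-1}X_l-qX_k$ are invertible in $\bar Pe(\ft)$ when $\ft_k\neq\ft_l$.

\begin{lemma}\label{lem:idem}
The element $g_0$ commutes with every $e(\ft)$. For $k\geq1$ we have $\Phi_ke(\ft)=e(r_k\ft)\Phi_k$, and $e(\fs)g_ke(\ft)=0$ unless $\fs\in\{\ft,r_k\ft\}$.
\end{lemma}

\begin{proof}
Let $k\geq0$ and suppose that $e(\fs)g_ke(\ft)\neq0$. Its annihilator in $\bar P\otimes_R\bar P$, acting on both sides, is a proper ideal. So it is killed by a homomorphism to an algebraically closed field. This gives two weights $\x,\y$, of profiles $\fs$ and $\ft$. The annihilator contains $\varphi\otimes1-1\otimes\varphi$ for every $r_k$-invariant $\varphi\in P_n$, so $\x\in\{\y,r_k\y\}$. Thus $\fs\in\{\ft,r_k\ft\}$ if $k\geq1$, and $\fs=\ft$ if $k=0$ by Lemma~\ref{lem:r0}. For $\Phi_k$, the same argument gives $\x=r_k\y$.
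\end{proof}

In particular $g_k$ commutes with $e(\ft)$ when $\ft_k=\ft_{k+1}$.

\subsubsection{Matrix units}

For $k\geq1$, define $\psi_k\in\bar H$ by
\[
\psi_ke(\ft)=\begin{cases}g_ke(\ft),&\text{if }\ft_k=\ft_{k+1},\\
(q^{-1}X_{k+1}-qX_k)^{-1}\Phi_ke(\ft),&\text{otherwise},\end{cases}
\]
the inverse being taken in $\bar Pe(r_k\ft)$. Then $\psi_ke(\ft)=e(r_k\ft)\psi_k$, and $g_0$ commutes with $\psi_k$ for $k\geq2$. If $\ft_k\neq\ft_{k+1}$ and $\varphi\in P_n$, we have
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi_k\varphi e(\ft)=r_k(\varphi)\psi_ke(\ft),\qquad\psi_k^2e(\ft)=e(\ft),\\
e(\ft)g_k=b(X_k,X_{k+1})e(\ft)+c(X_k,X_{k+1})e(\ft)\psi_k.
\end{gathered}
\end{equation}

\begin{lemma}
The elements $\psi_1,\dots,\psi_{n-1}$ satisfy the braid relations of $\Sym_n$.
\end{lemma}

\begin{proof}
We clear denominators and compute in $\F\rtimes B_n$. Let $\Delta_\ft$ be the product of the $q^{-1}X_l-qX_k$ over all ordered pairs $(k,l)$ with $\ft_k\neq\ft_l$. As $r_k(\Delta_\ft)=\Delta_{r_k\ft}$, the invertible element $\Delta=\sum_\ft\Delta_\ft e(\ft)$ commutes with every $\psi_k$.

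In $\F\rtimes B_n$, put $\sigma_{k,\ft}=g_k$ if $\ft_k=\ft_{k+1}$, and $\sigma_{k,\ft}=r_k$ otherwise. The element $h_{k,\ft}=\Delta_{r_k\ft}\sigma_{k,\ft}=\sigma_{k,\ft}\Delta_\ft$ lies in $A_n$, because $\Phi_k=(q^{-1}X_{k+1}-qX_k)r_k$. Its image in $\bar H$ satisfies $h_{k,\ft}e(\ft)=\Delta\psi_ke(\ft)$. A braid relation for the $\psi_k$, multiplied on the right by $e(\ft)$, therefore follows from the corresponding relation between the elements $\sigma$.

Commutation for distant indices is clear. The relation of length three is a braid relation for the $g_k$ if $\ft_k,\ft_{k+1},\ft_{k+2}$ are equal, and one for the $r_k$ if they are distinct. Otherwise it is one of
\[
r_kr_{k+1}g_k=g_{k+1}r_kr_{k+1},\qquad r_kg_{k+1}r_k=r_{k+1}g_kr_{k+1},\qquad g_kr_{k+1}r_k=r_{k+1}r_kg_{k+1}.
\]
Each of these says that $r_kr_{k+1}$ conjugates $g_k$ into $g_{k+1}$, which is visible on~\eqref{eq:generic}.
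\end{proof}

So $\psi_w$ is well defined for $w\in\Sym_n$, by means of any reduced expression. For $\fs,\ft\in\Prof^{\n}$ put $\psi_{\fs\ft}=\psi_{w_{\fs\ft}}e(\ft)$. If $\fs_k\neq\fs_{k+1}$ then $w_{r_k\fs,\ft}=r_kw_{\fs\ft}$, and $\psi_k\psi_{\fs\ft}=\psi_{r_k\fs,\ft}$. This is clear if the length increases, and follows from $\psi_k^2e(r_k\fs)=e(r_k\fs)$ if it decreases. A reduced expression of $w_{\fu\fs}$, applied to $\fs$, only exchanges distinct letters. Hence
\begin{equation}\label{eq:units}
\psi_{\fu\fs}\psi_{\fs\ft}=\psi_{\fu\ft},\qquad\psi_{\ft\ft}=e(\ft).
\end{equation}
With $w=w_{\fs\ft}$, we also have
\begin{equation}\label{eq:transport}
\begin{aligned}
\psi_{\fs\ft}X_k&=X_{w(k)}\psi_{\fs\ft},\\
\psi_{\fs\ft}g_k&=g_{w(k)}\psi_{\fs\ft}&&\text{if $\ft_k=\ft_{k+1}$ and $w(k+1)=w(k)+1$},\\
\psi_{\fs\ft}g_0&=g_0\psi_{\fs\ft}&&\text{if $\fs_1=\ft_1$}.
\end{aligned}
\end{equation}
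The first line follows from~\eqref{eq:psi}. The second holds because $wr_k=r_{w(k)}w$ is longer than $w$, and the third because $w\in\langle r_2,\dots,r_{n-1}\rangle$.

\subsubsection{Homomorphism from the tensor product}

Fix $\n$ and put $S=e(\fo)\bar He(\fo)$. For each $j$ with $n_j>0$, choose a word $\fs\in\Prof^{\n}$ which begins with $n_j$ letters $j$. The image of $H_{n_j}\subseteq H_n$ commutes with $e(\fs)$. By~\eqref{eq:cyclo} and~\eqref{eq:units}, the map $h\mapsto\psi_{\fo\fs}h\psi_{\fs\fo}$ is a homomorphism $\rho_j:H_{n_j}^{f_j}\to S$. By~\eqref{eq:transport}, for every $\ft\in\Prof^{\n}$,
\begin{equation}\label{eq:rho}
\psi_{\fo\ft}X_k\psi_{\ft\fo}=\rho_{\ft_k}(X_k^\ft),\qquad
\psi_{\fo\ft}g_0\psi_{\ft\fo}=\rho_{\ft_1}(g_0^\ft),\qquad
\psi_{\fo\ft}g_k\psi_{\ft\fo}=\rho_{\ft_k}(g_k^\ft),
\end{equation}
where $\ft_k=\ft_{k+1}$ in the last formula.

We claim that the images of $\rho_i$ and $\rho_j$ commute for $i\neq j$. Apply~\eqref{eq:rho} to a word beginning with $n_i$ letters $i$, followed by $n_j$ letters $j$. It shows that the image of $\rho_i$ commutes with $\rho_j(X_k)$ and $\rho_j(g_k)$ for $k\geq1$. The same holds with $i$ and $j$ exchanged. It remains to treat $G=\rho_i(g_0)$ and $G'=\rho_j(g_0)$.

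Put $x=\rho_i(X_1)$ and $y=\rho_j(X_1)$, so that $f_i(x)=f_j(y)=0$. Here $n\geq2$, so the family is $2$-separated, and $x-y$, $xy-1$ and $c(x,y)$ are invertible in $S$. Let $\ft$ begin with $(i,j)$. The idempotent $e(\ft)+e(r_1\ft)$ commutes with $g_0$ and $g_1$, and the matrix units identify its corner algebra with $\Mat_2(S)$. By~\eqref{eq:psi} and~\eqref{eq:rho}, the elements $g_0$ and $g_1$ become the two matrices of Lemma~\ref{lem:braid}. That lemma and~\eqref{rel:four} give $c(y^{-1},x)[G,G']=0$, that is,
\[
(xy-q^2)[G,G']=0.
\]
By~\eqref{rel:one} we have $[G,G']y=y^{-1}[G,G']$, so $f_j(y^{-1})[G,G']=0$. The three Laurent polynomials $xy-q^2$, $f_i(x)$ and $f_j(y^{-1})$ generate the unit ideal of $R[x^{\pm1},y^{\pm1}]$, since a common zero would contradict~(S2). Hence $[G,G']=0$, and the claim is proved.

The $\rho_j$ thus combine into a homomorphism $\rho:\bigotimes_jH_{n_j}^{f_j}\to S$. Doing this for every $\n$, we set
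\[
\Psi(h\E_{\fs\ft})=\psi_{\fs\fo}\,\rho(h)\,\psi_{\fo\ft}.
\]
By~\eqref{eq:units}, this is a homomorphism $\M_n\to\bar H$. Comparing~\eqref{eq:Theta} with~\eqref{eq:psi} and~\eqref{eq:rho}, we see that $\Psi\circ\Theta$ sends each generator to its image in $\bar H$. This completes the proof of Proposition~\ref{prop:Psi}.

\section{Morita equivalences for types B and D}\label{s:morita}

\subsection{Morita equivalence for type B}

\begin{theorem}\label{thm:B}
Let $R$ be a commutative ring and let $(f_1,\dots,f_d)$ be $n$-separated. Formulas~\eqref{eq:Theta} define an isomorphism $\Theta:H_n^f\to\M_n$. Consequently $H_n^f$ is Morita equivalent to $\bigoplus_{\n}\bigotimes_jH_{n_j}^{f_j}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:admissible} and Lemma~\ref{lem:mixed}, all weights of $H_n^f$ are unmixed. Proposition~\ref{prop:Psi} with $\bar H=H_n^f$ shows that $\Theta$ is injective.

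The matrix $\Theta(e(\ft))$ is diagonal. Its entry at $(\fs,\fs)$ is an idempotent of the commutative algebra generated by the $(X_k^{(j)})^{\pm1}$. By Lemma~\ref{lem:shuffle}(i), every homomorphism from this algebra to a field sends that entry to $\delta_{\fs\ft}$. Hence $\Theta(e(\ft))=\E_{\ft\ft}$. It follows that $\Theta(\psi_ke(\ft))=\E_{r_k\ft,\ft}$ when $\ft_k\neq\ft_{k+1}$. So the image of $\Theta$ contains all elementary matrices. It also contains the elements $(X_k^\ft)^{\pm1}\E_{\ft\ft}$ and $g_k^\ft\E_{\ft\ft}$, and together these generate $\M_n$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $R=K$ and $q^2\neq1$. Let $u_1,\dots,u_d\in K^\times$ be non-special, with $u_j^2\notin\{1,q^{\pm4}\}$, and with $u_i^{\pm1}\notin\{u_j,q^{\pm2}u_j\}$ for $i\neq j$. For $f=\prod_j(T-u_j)(T-u_j^{-1})$ and every $n$, the algebra $H_n^f$ is a direct sum of $\binom dn$ copies of $\Mat_{2^nn!}(K)$.
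\end{corollary}

\begin{proof}
The polynomials $f_j=(T-u_j)(T-u_j^{-1})$ are $n$-separated. The algebra $H_1^{f_j}$ has dimension $4$, so it is $\Mat_2(K)$ by Lemma~\ref{lem:rankone}. By Theorem~\ref{thm:B}, it suffices to show that $H_2^{f_j}=0$, as this forces $H_m^{f_j}=0$ for all $m\geq2$.

Let $(x,y)$ be a weight of a simple $H_2^{f_j}$-module. Then $y$ is a root or is adjacent to a root, so $y^2\neq1$, and $y\in[u_j]$ by Theorem~\ref{thm:confine}. By Lemma~\ref{lem:rankone}(ii), applied to $\ker(X_2-y)$, there is an eigenvector $\zeta$ of weight $(y,y)$. From $X_1g_1=(g_1-\xi)X_2$ we get $(X_1-y)g_1\zeta=-\xi y\zeta\neq0$. So $X_1$ is not diagonalisable, although $f_j$ has simple roots. This is a contradiction.
\end{proof}

For instance, one may take $u_j=uq^{4j}$, with $q$ of infinite order and $u$ outside a finite set. All roots of $f$ then lie in one orbit, so no non-trivial factorisation satisfies~\eqref{eq:orbit}.

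\subsection{Morita equivalence for type D}

Let $p_1=p_2=1$ and $n\geq1$. The special values are $\pm1$, and we have $g_0^2=1$ and $g_0X_1g_0=X_1^{-1}$. The algebra $H_n$ is $\Z/2\Z$-graded, with $g_0$ odd and the other generators even. Its even part is the affine Hecke algebra $\widehat H(D_n)$ of type~D (see~\cite[\S6.2]{PR}), and $H_n=\widehat H(D_n)\rtimes C_2$ with $C_2=\langle g_0\rangle$.

Let $H^f(D_n)$ be the quotient of $\widehat H(D_n)$ by $f(X_1)$. Put $f^*=f(0)^{-1}T^{\deg f}f(T^{-1})$, and let $\widetilde H^f(D_n)$ be the quotient by both $f(X_1)$ and $f^*(X_1)$. Over a field it is $H^{\gcd(f,f^*)}(D_n)$. The even part of $H_n^f$ is $\widetilde H^f(D_n)$, and $H_n^f=\widetilde H^f(D_n)\rtimes C_2$.

\begin{theorem}\label{thm:D}
Let $R$ be a commutative ring and assume that $(f_1f_1^*,\dots,f_df_d^*)$ is $n$-separated. For each $\n$, let $l$ be its number of non-zero entries, let $C_2^{l-1}$ be the subgroup of even elements of $C_2^l$, and put
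\[
\mathcal H(\n)=\begin{cases}H^{f_j}(D_n),&\text{if }n_j=n,\\[2pt]
\Bigl(\bigotimes_{j:\,n_j>0}\widetilde H^{f_j}(D_{n_j})\Bigr)\rtimes C_2^{l-1},&\text{if }l\geq2.\end{cases}
\]
Then $H^f(D_n)\simeq\bigoplus_{\n}\Mat_{\binom{n}{n_1,\dots,n_d}}(\mathcal H(\n))$, so that $H^f(D_n)$ is Morita equivalent to $\bigoplus_{\n}\mathcal H(\n)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:B} to the polynomials $f_jf_j^*$. The map $\Theta$ preserves parity. It therefore identifies the even part of $H_n^{ff^*}$ with $\bigoplus_{\n}\Mat_{\Prof^{\n}}(C_{\n}^{\mathrm{ev}})$, where $C_{\n}=\bigotimes_jH_{n_j}^{f_jf_j^*}$. The algebra $H^f(D_n)$ is the quotient of this even part by $f(X_1)$.

The entries of $\Theta(f(X_1))$ in the summand $\n$ are the $f(X_1^{(j)})$ with $n_j>0$. By~(S1) they are unit multiples of the $f_j(X_1^{(j)})$. So $H^f(D_n)\simeq\bigoplus_{\n}\Mat_{\Prof^{\n}}(C_{\n}^{\mathrm{ev}}/\mathfrak J_{\n})$, where $\mathfrak J_{\n}$ is the ideal generated by the latter elements. If $n_j=n$, the quotient is $H^{f_j}(D_n)$.

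If $l\geq2$, conjugation by the even elements $g_0^{(i)}g_0^{(j)}$ shows that $\mathfrak J_{\n}$ also contains each $f_j^*(X_1^{(j)})$. It is then stable under conjugation by every $g_0^{(i)}$. So it is the even part of the ideal of $C_{\n}$ generated by the $f_j(X_1^{(j)})$. Hence $C_{\n}^{\mathrm{ev}}/\mathfrak J_{\n}$ is the even part of $\bigotimes_jH_{n_j}^{f_j}$, which is $\mathcal H(\n)$.
\end{proof}

\section{Necessity of the separation condition}\label{s:converse}

In this section $R=K$ and $f_1,\dots,f_d$ are reduced.

\begin{theorem}\label{thm:converse}
Suppose that $(f_1,\dots,f_d)$ is not $n$-separated, and let $m\leq n$ be the least positive integer for which it is not $m$-separated. Then the $K$-algebras $H_m^f$ and $\M_m$ are not isomorphic.
\end{theorem}

For $m=1$ we compare numbers of blocks. For $m\geq2$ we compare dimensions of simple modules.

\subsection{The case of rank one}

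Let $m=1$. For a class $\omega=[u]$ and a polynomial $h$, let $h_\omega$ be the largest monic divisor of $h$ with all its roots in $\omega$. As $X_1+X_1^{-1}$ is central, $H_1^h=\bigoplus_\omega H_1^{h_\omega}$. If only one $f_j$ has a root in $\omega$, this class contributes the same algebra to $H_1^f$ and to $\M_1$. Since (S1) fails, some class contains roots of several $f_j$. Every such class $\omega$ contributes at least two blocks to $\M_1$, because the $f_j$ are reduced. It suffices to show that $H_1^{f_\omega}$ is a single block.

If $(T-u)(T-u^{-1})$ does not divide $f$, then $u^2\neq1$ and $f_\omega$ is a power of one linear factor, say $T-u$. On a simple module $X_1$ is then the scalar $u$, and there is only one simple module by Lemma~\ref{lem:rankone}.

Otherwise $H_1^{f_\omega}$ has the same simple modules as its quotient $Q=H_1^{(T-u)(T-u^{-1})}$, and we show that $Q$ is a single block. It has basis $1,X_1,g_0,X_1g_0$. It has at most two one-dimensional modules, as these are determined by the value of $X_1$ if $u^2\neq1$, and by that of $g_0$ if $u^2=1$. If $Q$ were a non-trivial product, its two factors would thus be local of dimension at most three, hence commutative. By~\eqref{rel:one} and the basis, commutativity forces $X_1^2=1$ and $\mu=\nu=0$. Then $(T-u)(T-u^{-1})=T^2-1$, so $K$ has characteristic~$2$. But now $X_1-1$ and $g_0-1$ are nilpotent, so $Q$ is local, a contradiction. This proves Theorem~\ref{thm:converse} for $m=1$.

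\subsection{Shuffle products of modules}

From now on $m\geq2$. The family is $(m-1)$-separated, so $\Theta:H_m^f\to\M_m$ is defined.

Let $M_1$ be an $H_a$-module and $M_2$ an $H_{m-a}$-module. When Proposition~\ref{prop:Theta} applies to $C=\mathrm{End}_K(M_1\otimes M_2)$, it gives an $H_m$-module
\[
M_1*M_2=\bigoplus_{\ft\in\Prof^{(a,m-a)}}M_1\otimes M_2.
\]
This construction is exact in each variable. The weights of the summand $\ft$ are the $\ft$-shuffles of weights of $M_1$ and $M_2$. If $M_1$ and $M_2$ are modules for $H_a^{f_i}$ and $H_{m-a}^{f_j}$ with $i\neq j$, then $M_1*M_2$ is the restriction along $\Theta$ of an $\M_m$-module. That $\M_m$-module is simple if $M_1$ and $M_2$ are.

\begin{lemma}\label{lem:principal}
Let $\x$ be a shuffle of $\x^1$ and $\x^2$, where no entry of $\x^1$ has the same class as an entry of $\x^2$. Then $M(\x)$ and $M(\x^1)*M(\x^2)$ have the same composition factors, with multiplicities. In particular, a simple module with weight $\x$ is a composition factor of some $L_1*L_2$, where $L_k$ is a composition factor of $M(\x^k)$.
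\end{lemma}

\begin{proof}
Fix the shuffle, and let $(\x^1,\x^2)$ vary in the irreducible variety defined by the hypothesis. Both modules have dimension $2^mm!$, and the second has an eigenvector of weight $\x$. So they are isomorphic on the dense open set where $M(\x)$ is simple. The characteristic polynomials of an element of $H_m$ on the two modules depend regularly on $(\x^1,\x^2)$, so they agree everywhere. By the Brauer--Nesbitt theorem, these polynomials determine the composition factors.
\end{proof}

\subsection{Comparison of the simple modules}

\begin{proposition}\label{prop:reducible}
Some simple $\M_m$-module has a reducible restriction along $\Theta$.
\end{proposition}

\begin{proof}
There are roots $u,v$ of colours $i\neq j$ and a sign $\varepsilon$ with $v=q^{2\varepsilon(m-1)}u$. We may assume that either $u$ is special, or $m=2$ and neither root is special. In the first case let $L_1$ be a composition factor of $N_{m-1}(u,\varepsilon)$. In the second let $L_1$ be a simple $H_1^{f_i}$-module with weight $u$. Let $L_2$ be a simple $H_1^{f_j}$-module with weight $v$. We show that $L_1*L_2$ is reducible.

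Put $x=q^{-2\varepsilon}v$. One of $c(v,x)$ and $c(x,v)$ is zero. Suppose that $c(v,x)=0$, and take an eigenvector $\zeta$ of weight $(u,\dots,x,v)$ in the summand $(1,\dots,1,2)$. By~\eqref{eq:Theta}, the line $K\zeta$ is stable under $A_m$. In the first case it is also stable under $g_0$, so it is a proper submodule. In the second case $\zeta$ generates a submodule of dimension at most $[B_2:\Sym_2]=4$, whereas $\dim(L_1*L_2)=8$. If $c(x,v)=0$, the same argument applies to the dual right module.
\end{proof}

\begin{proposition}\label{prop:all}
Every simple $H_m^f$-module $L$ is a composition factor of the restriction along $\Theta$ of an $\M_m$-module.
\end{proposition}

\begin{proof}
Let first $m=2$. If all eigenvalues of $X_1$ on $L$ have colour $j$, then $L$ is a module for the summand $H_2^{f_j}$ of $\M_2$. Otherwise $X_1$ has eigenvalues $u,v$ of colours $i\neq j$, and $[u]\neq[v]$. By Lemma~\ref{lem:principal}, $L$ is a composition factor of $L_1*L_2$, for simple $H_1$-modules $L_1,L_2$ with weights in $[u]$ and $[v]$ respectively. Over $H_1$, the module $L_1*L_2$ is a direct sum of copies of $L_1$ and $L_2$, and both must occur in $L$. They are therefore killed by $f(X_1)$, hence by $f_i(X_1)$ and $f_j(X_1)$ respectively, as required.

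Now let $m\geq3$. If all weights of $L$ are unmixed, we apply Proposition~\ref{prop:Psi} to $\bar H=\mathrm{End}_K(L)$. So assume that $L$ has a weight $\x$ whose set of entries $I$ is mixed. Let $I'$ be a component of $I$ containing two colours. Moving the entries in $I'$ to the front and restricting to a smaller rank, we see that $I'$ is $f$-admissible. Lemma~\ref{lem:mixed} gives $|I'|\geq m$. Thus $I$ is connected and has $m$ elements. Case~(a) of that lemma is excluded since the family is $2$-separated. We treat the other two cases in turn.

\medskip
$\bullet$ \emph{Case \textup{(b)}.} By $(m-1)$-separation, the classes $[u]$ and $[v]$ are at distance at least $m-1$. So the entries of $\x$ have distinct classes, which form a shortest path from $[u]$ to $[v]$. Replacing $v$ by $v^{-1}$ if necessary, we assume that $v\in I$. Let $y$ be the unique element of $I\setminus\{v\}$ whose class is adjacent to $[v]$. The set $I\setminus\{v\}$ is connected. Moreover $y^2\neq1$, because $[y]$ has two distinct neighbours.

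We claim that $X_m$ has an eigenvalue in $[v]$ on $L$. Suppose not. Then $v$ cannot be moved to the end of $\x$, so it precedes $y$, and it can be moved to the front. This gives a weight $(v,y_2,\dots,y_m)$ of $L$. On the $H_1$-module $N=\bigcap_{l\geq2}\ker(X_l-y_l)$, the element $X_1$ has the eigenvalue $v$ and no eigenvalue outside $[v]$. Since $\Phi_{m-1}\cdots\Phi_1$ intertwines $X_1$ with $X_m$, it kills $N$. Multiplying on the left by $\Phi_1\cdots\Phi_{m-1}$ and using~\eqref{eq:square}, we find
\[
\prod_{l=2}^m(X_1-q^2y_l)(X_1-q^{-2}y_l)\,N=0.
\]
The factors with $y_l\neq y$ are invertible on $N$. By Lemma~\ref{lem:rankone}(ii) we get $(T-v)(T-v^{-1})=(T-q^2y)(T-q^{-2}y)$. Hence $y^2=1$, a contradiction. The claim is proved.

Let $\x'$ be the tuple $\x$ with $v$ deleted. By Lemma~\ref{lem:principal}, $L$ is a composition factor of $L_1*L_2$, where $L_1$ and $L_2$ are composition factors of $M(\x')$ and $M(v)$. As $\x$ is a weight of $L$, the tuple $\x'$ is a weight of $L_1$. By Lemma~\ref{lem:rankone}(ii), $L_2$ is an $H_1^{f_j}$-module, where $j$ is the colour of $v$.

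The part of $L_1*L_2$ on which $X_m$ has eigenvalues in $[v]$ is the summand $(1,\dots,1,2)$. Over $H_{m-1}$ it is a sum of copies of $L_1$. By the claim, $L_1$ occurs in the restriction of $L$, so it is an $H_{m-1}^f$-module. The profile of $\x'$ is constant, say $(i,\dots,i)$, because $I\setminus\{v\}$ is connected. By Theorem~\ref{thm:B} and Lemma~\ref{lem:shuffle}(i) in rank $m-1$, the module $L_1$ belongs to the summand $H_{m-1}^{f_i}$. Finally $i\neq j$ because $I$ is mixed. So $L_1*L_2$ is the restriction of an $\M_m$-module.

\medskip
$\bullet$ \emph{Case \textup{(c)}.} Now $I$ is a shortest path $y_1=u,\dots,y_m=v$, with $y_{k+1}=q^{2\varepsilon}y_k$ for a fixed sign $\varepsilon$. No interior vertex is a root of $f$, since its colour would differ from that of $u$ or of $v$, against~(S3) in rank $m-1$. By Corollary~\ref{cor:admissible}, each interior vertex is preceded in $\x$ by one of its two neighbours. Hence $\x$ is a shuffle of $\x^1=(y_1,\dots,y_a)$ and $\x^2=(y_m,\dots,y_{a+1})$ for some $1\leq a<m$. The module
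\[
N=N_a(u,\varepsilon)*N_{m-a}(v,-\varepsilon)
\]
has the weight $\x$ and is the restriction of an $\M_m$-module. We show that $L$ is a composition factor of $N$.

Suppose that $u^{-1}$ or $v^{-1}$ is a root of $f$. By~(S3), the classes $[u]$ and $[v]$ are then at distance at least $m-1$. So the classes $[y_k]$ are distinct, and in particular no interior vertex has square~$1$. The stabiliser of $\x$ in $B_m$ has order $2^r$, where $r$ is the number of elements of $\{u,v\}$ with square~$1$. Thus $\x$ has multiplicity $2^r$ in $M(\x)$. It has the same multiplicity in $N$, by Lemma~\ref{lem:rankone}(i). As $N$ is a quotient of $M(\x^1)*M(\x^2)$, Lemma~\ref{lem:principal} shows that every composition factor of $M(\x)$ with weight $\x$ occurs in $N$. This applies to $L$.

Suppose that neither $u^{-1}$ nor $v^{-1}$ is a root. The special values are $u^{\pm1}$ and $v^{\pm1}$. The non-special roots come in inverse pairs, so none of them has its class in $[I]$. Hence the eigenvalues of $X_1$ on $L$ lie in $\{u,v\}$, as do those on $N$. This set contains the inverse of neither of its elements, so $\Phi_0$ vanishes on both modules. Thus $g_0$ acts on both as $(\mu X_1+\nu)(X_1-X_1^{-1})^{-1}$. It follows that $L$ and the composition factors of $N$ are simple over $A_m$, and are determined by their restrictions to $A_m$. The entries of $\x$ are distinct, so $\x$ has multiplicity one in $A_m\otimes_{P_m}K_{\x}$, and only one simple $A_m$-module has the weight $\x$. Therefore $L$ occurs in $N$.
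\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:converse}]
Let $L$ run over the simple $H_m^f$-modules and $V$ over the simple $\M_m$-modules, up to isomorphism. There are finitely many of each, by Corollary~\ref{cor:admissible}. Propositions~\ref{prop:all} and~\ref{prop:reducible} give
\[
\sum_L(\dim L)^2\leq\sum_V\ \sum_{L\text{ occurring in }V}(\dim L)^2<\sum_V(\dim V)^2.
\]
So the two algebras are not isomorphic.
\end{proof}

\appendix
\section{The braid relation of length four}\label{s:app}

\begin{lemma}\label{lem:braid}
Let $S$ be an $R$-algebra and let $x,y,G,G'\in S$. Assume that $x$ and $y$ commute, and that $x$, $y$, $x-y$ and $xy-1$ are invertible. Assume that $(G,x)$ and $(G',y)$ satisfy the relations~\eqref{rel:one} of $(g_0,X_1)$, that $Gy=yG$ and that $G'x=xG'$. Put
\[
\mathsf g_0=\begin{pmatrix}G&0\\0&G'\end{pmatrix},\qquad
\mathsf g_1=\begin{pmatrix}b(x,y)&c(x,y)\\c(y,x)&b(y,x)\end{pmatrix}.
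\]
Then
\[
(\mathsf g_0\mathsf g_1)^2-(\mathsf g_1\mathsf g_0)^2=
\begin{pmatrix}c(x,y)c(y^{-1},x)[G,G']&0\\0&c(y,x)c(x^{-1},y)[G',G]\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The element $\pi=x+x^{-1}-y-y^{-1}=(x-y)(xy-1)(xy)^{-1}$ is invertible, and it commutes with $G$ and $G'$. Let $\mathcal O=R_0[x^{\pm1},y^{\pm1},\pi^{-1}]$, with $x,y$ regarded as indeterminates. This ring maps to $S$ and contains the entries of $\mathsf g_1$. For $\varphi\in\mathcal O$, relation~\eqref{rel:one} gives
\[
G\varphi(x,y)=\varphi(x^{-1},y)G+(\mu x+\nu)\frac{\varphi(x,y)-\varphi(x^{-1},y)}{x-x^{-1}},
\]
the fraction being computed in $\mathcal O$. There is a similar rule for $G'$.

Each entry of $(\mathsf g_0\mathsf g_1)^2-(\mathsf g_1\mathsf g_0)^2$ is a sum of products of elements of $\mathcal O$ with two letters from $\{G,G'\}$. The rules above and the quadratic relations bring it to the form
\[
\varphi_0+\varphi_1G+\varphi_2G'+\varphi_3GG'-\varphi_4G'G,
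\]
with coefficients $\varphi_k\in\mathcal O$ that do not depend on $S$.

Take $S=\F\rtimes(B_1\times B_1)$, with $G$ and $G'$ given by~\eqref{eq:generic}. There $G$ and $G'$ commute, and $1,G,G',GG'$ are linearly independent over $\F$. The braid relation holds, by the first paragraph of the proof of Proposition~\ref{prop:Theta}. Hence $\varphi_0=\varphi_1=\varphi_2=0$ and $\varphi_3=\varphi_4$. For arbitrary $S$, the entry is therefore $\varphi_4[G,G']$.

It remains to find the products in which $G'$ stands to the left of $G$. In the entry $(1,2)$ there is none. In the entry $(1,1)$ the only one is $-c(x,y)G'c(y,x)G$, which gives $\varphi_4=c(x,y)c(y^{-1},x)$. The second row follows by symmetry.
\end{proof}

\end{document}
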